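# All-loop expansion of the Random Euclidean Matching Problem in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average optimal cost of the random Euclidean matching problem has been written, with replicas, as a formal sum over biconnected diagrams, of which the one-loop diagrams have been evaluated. We give a zero-temperature cavity formula for every diagram, and we prove, without replicas, that the whole series is an asymptotic expansion of the true cost as the dimension $d$ grows. Keeping the diagrams with at most $K$ vertices leaves an error of at most $(4/(K+3))^{d/2}$ times a power of $d$. We then compute the leading terms. The one-loop theory gives the first two corrections to mean field correctly. The third is a two-loop term of order $d^{-1}(3/4)^d$, whose amplitude we obtain in closed form.

## I. Introduction

Draw $N$ points, $N$ even, independently and uniformly in $[0,1]^d$, with open or periodic boundary conditions. Pairing $x_i$ with $x_j$ costs $\|x_i-x_j\|^p$, where $p>0$ is fixed. If $\mathcal E_N^*$ is the least cost of a perfect matching, the quantity of interest is

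$$\hat{\mathcal E}=\lim_{N\to\infty}N^{p/d-1}\,\mathbb E\,\mathcal E_N^* .$$

For $p=1$ the limit exists by subadditivity [1]. Our bounds hold for both the upper and the lower limit, so we shall not need its existence.

Treating the costs as independent gives a mean field model. It was solved by Mézard and Parisi [2], and the solution was made rigorous by Aldous, Wästlund and Salez [3–5]. For the Euclidean problem, Bertsimas and van Ryzin [6] found the leading behavior of $\hat{\mathcal E}$ at large $d$ for $p=1$. Mézard and Parisi [7] computed the correction to mean field due to triangles. Lucibello, Parisi and Sicuro [8] organized all the corrections as a Mayer series of biconnected graphs and evaluated the polygons. They left open the diagrams with several loops and a cavity formulation of the theory.

The computations in [7, 8] are formal, and it has been doubted that the series describes the Euclidean problem at all. A high-dimensional Poisson process is locally tree-like [9], and each diagram is exponentially small in $d$. The theory is massless [8], however, so arbitrarily long loops might dominate. Boutet de Monvel and Martin [10] and Houdayer, Boutet de Monvel and Martin [11] argued that they do. They predicted corrections of relative order $1/d^2$ lying beyond all orders of the expansion.

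We show that there are no such corrections: the series determines $\hat{\mathcal E}$ to every exponential order in $d$. The proof does not need a mass of order one. We introduce an exponentially small mass $m$, and a sum rule bounds the total influence of a point on the others by a power of $d$ times $1/m$. After $k$ steps this influence is spread over a volume of about $k^{d/2}$, which beats any given power of $1/m$ when $k$ is a large constant.

Section II defines the diagrams. Section III constructs the saddle point and states the main theorem, which is proved in Section IV. Section V gives the one-loop and two-loop terms. The longer estimates are in the Appendices.

Throughout, $C$ and $c$ are positive constants that may depend on $p$ and on fixed integer parameters, but not on $d$ or $N$. The dimension is taken large after those parameters have been chosen.

## II. Cluster expansion at zero temperature

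Let $v_d$ be the volume of the unit ball and let $\nu$ be Lebesgue measure divided by $v_d$. Dilate the cube so that its $\nu$-volume is $N$. Put $q=d/p$ and use the edge weights

$$\xi_{uv}=q\,(\|x_u-x_v\|^p-1).$$

The points within weight $\xi$ of a given point fill a $\nu$-volume $R(\xi)=(1+\xi/q)_+^q\le e^\xi$. If $\mathcal S$ is the limiting average optimal weight per point, then

$$\hat{\mathcal E}=v_d^{-p/d}\left(\tfrac12+\mathcal S/q\right).\tag{1}$$

As in [4], we allow a vertex $v$ to stay unmatched at a price $h_v$. Prices lie in

$$I=[-q-\theta,\theta],\qquad \theta=2\ln d,\qquad \ell=|I|=O(d).$$

For a weighted graph $\eta$, let $\Phi(\eta)$ be the least total of edge weights and prices over partial matchings. The cavity field of an added vertex $v$ satisfies

$$X_v(\eta):=\Phi(\eta+v)-\Phi(\eta)=\min\Big\{h_v,\ \min_{u\sim v}\big[\xi_{uv}-X_u(\eta-u)\big]\Big\}\in I.\tag{2}$$

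Edges of weight above $2\theta$ are never used. Let $r$ be the corresponding length. A ball of radius $r$ has $\nu$-volume at most $d^4$.

A *profile* is a function $F$ on $I$ which, extended by $1$ to the left of $I$ and by $0$ on $[\theta,\infty)$, has total variation at most $2$. We write $\mathbb E_F$ for the average over independent prices with tail $F$, that is, with the possibly signed law $-dF$. Norms of functions refer to $I$.

Let $\mathsf g$ be a biconnected graph with $V$ vertices, $E$ edges and $1/\sigma_{\mathsf g}$ automorphisms. The single edge counts as biconnected. Its diagram is

$$\mathcal E_{\mathsf g}[F]=\sigma_{\mathsf g}\int\prod_{v=2}^V\nu(dx_v)\ \mathbb E_F\sum_{J\subseteq \mathsf g}(-1)^{E-|J|}\,\Phi_J ,\tag{3}$$

where $\Phi_J$ is the optimal cost on the $V$ vertices when only the edges in $J$ are available.

Equation (3) is the zero-temperature limit of the replica diagram of [8]. That diagram assigns a non-empty set of replicas to each edge, with disjoint sets at each vertex, and a factor $Q_j$ to a vertex carrying $j$ replicas. Write $Q_j=\mathbb E e^{\beta jh}$. If empty sets were allowed, the sum would be the $n$th moment of the partition function of matchings of $\mathsf g$ with edge activities $e^{\beta(h_u+h_v-\xi_{uv})}$. Excluding them produces the alternating sum over $J$, and the limits $n\to0$, $\beta\to\infty$ give (3). This identification is formal, and none of our proofs uses it.

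For a vertex $o$, let $Y_{o,J}$ be the inner minimum in (2) for the graph $J$, so that $\Phi_J=\Phi_{J-o}+\min(h_o,Y_{o,J})$. The first term cancels in the alternating sum. Hence the functional derivative of (3) is

$$T_{\mathsf g}[F](y)=\sigma_{\mathsf g}\sum_{o\in\mathsf g}\int\prod_{v\ne o}\nu(dx_v)\ \mathbb E_F\sum_{J\subseteq\mathsf g}(-1)^{E-|J|}\mathbf 1\{Y_{o,J}>y\},$$

and

$$V\mathcal E_{\mathsf g}[F]=\int_I F\,T_{\mathsf g}[F].\tag{4}$$

For the single edge, $T=-\mathsf RF$, where $\mathsf RF(x)=\int_IR'(x+y)F(y)\,dy$.

The integrands vanish unless all edges have length at most $r$. Let $\operatorname{vol}(\mathsf g)$ be the volume of that region. For profiles $F,F'$ we have

$$\|T_{\mathsf g}[F]\|_\infty+\mathrm{TV}(T_{\mathsf g}[F])\le C\operatorname{vol}(\mathsf g),\qquad \|T_{\mathsf g}[F]-T_{\mathsf g}[F']\|_2\le C\operatorname{vol}(\mathsf g)\|F-F'\|_2.\tag{5}$$

The first bound is immediate. For the second, change the law of one price $h_v$ at a time. The variable $Y_{o,J}$ is a difference of two functions of the form $\min(A,B+h_v)$, so it has slope $\pm1$ on one interval and is constant outside it. Averaging $\mathbf 1\{Y_{o,J}>y\}$ against $d(F'-F)$ therefore gives either $0$ or $\pm(F-F')(\text{const}\pm y)$.

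Let $\omega(\mathsf g)$ be the largest Gram determinant of $x_2-x_1,\dots,x_V-x_1$ when all edges have length at most $1$.

**Lemma 1.** *We have $\operatorname{vol}(\mathsf g)\le d^C\omega(\mathsf g)^{d/2}$ and $\omega(\mathsf g)\le4/(V+2)$. The polygon with $l$ sides has $\omega=\omega_l:=l^{l-2}/(l-1)^{l-1}$. The diamond (a square with one chord) has $\omega=9/16$, and the complete graph on four vertices has $\omega=1/2$. If $V\ge5$, then $\omega\le\omega_5$.*

The proof is in Appendix A. A similar ranking of Mayer diagrams is familiar for high-dimensional fluids [12]. We set

$$\alpha_K=\sup_{V>K}\omega(\mathsf g)\le\frac4{K+3},\qquad \alpha_2=\frac34,\quad\alpha_3=\frac{16}{27},\quad\alpha_4=\frac{125}{256}.$$

## III. Saddle point and main result

Write $F=e^{-G}$ and $\langle X\rangle_F=\min I+\int_IF$. The action truncated at $K$ vertices, at density $\lambda\in[0,1]$, is

$$\mathcal S_{K,\lambda}[F]=\langle X\rangle_F+\int_IFG+\sum_{V\le K}\lambda^{V-1}\mathcal E_{\mathsf g}[F].$$

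Its saddle point equation is

$$G=-\sum_{V\le K}\lambda^{V-1}T_{\mathsf g}[e^{-G}].\tag{6}$$

For $K=2$ and $\lambda=1$ this is the Mézard–Parisi equation with cutoff $\theta$. The following stability estimate is proved in Appendix B.

**Lemma 2.** *If $\|W\|_\infty\le\frac12$, the equation $G=\lambda\mathsf Re^{-G}+W$ has a unique bounded solution. Two such solutions satisfy*

$$\|(G-W)-(\tilde G-\tilde W)\|_\infty\le d^C\|W-\tilde W\|_2 .$$

*For $\lambda=1$ we have $e^{-G(x)}\le3\exp(-ce^x)$.*

Consider the set of $W$ with $\|W\|_\infty+\mathrm{TV}(W)\le1/100$, which is closed in $L^2$. For such $W$ the function $e^{-G}$ is a profile, because $G-W$ is nonnegative and increasing. By (5) and Lemmas 1 and 2, the map

$$W\mapsto-\sum_{3\le V\le K}\lambda^{V-1}T_{\mathsf g}[e^{-G}]$$

is an $L^2$ contraction of this set. Thus (6) has exactly one solution $F_{K,\lambda}$ that is a profile. The same bounds show that its $G$ is Lipschitz in $\lambda$ in the $L^2$ norm.

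By (5), the action varies quadratically in $\|\delta G\|_2$ around a solution. Only the explicit dependence on $\lambda$ therefore contributes to its derivative, and (4) and (6) give

$$\frac{d}{d\lambda}\Big(\lambda\,\mathcal S_{K,\lambda}[F_{K,\lambda}]\Big)=\langle X\rangle_{F_{K,\lambda}} .\tag{7}$$

We omit the index $\lambda$ when it equals $1$.

**Theorem 1.** *For every $p>0$ and $K\ge2$, and all sufficiently large $d$,*

$$\big|\mathcal S-\mathcal S_K[F_K]\big|\le d^{C}\alpha_K^{d/2}\le d^C\Big(\frac4{K+3}\Big)^{d/2}.$$

## IV. Proof of the expansion

### A. The regularized model

Let $\mathcal P$ be a Poisson process of intensity $\lambda\nu$, $0<\lambda\le1$, on the torus of $\nu$-volume $N$. We take $N$ so large that the bounded graphs considered below cannot wind around the torus. Points within distance $r$ are joined. Each point has an independent price of law

$$\mu=(1-m)\mu_0+m\,\mathrm{Unif}(I),\qquad m=e^{-Md},$$

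where $M\ge1$ is fixed and $\mu_0$ is any probability law on $I$. Integration over a point with respect to $\nu$ now includes the average over its price.

We repeatedly use the Mecke formula [13]. It turns a sum over distinct points of $\mathcal P$ into an integral over points added to $\mathcal P$.

Let $F$ be the tail of $X_z(\mathcal P)$ for an added point $z$, and let $\bar\mu$ be the tail of $\mu$. The main step is to show that $F$ nearly solves (6).

**Proposition.** *For each $n\ge2$, uniformly in $\lambda$, $\mu_0$ and large $N$,*

$$\Big\|F-\bar\mu\exp\sum_{V\le n}\lambda^{V-1}T_{\mathsf g}[F]\Big\|_1\le d^C\alpha_n^{d/2}.\tag{8}$$

The proof uses two integer cutoffs, an even $k$ and an $L$. Put $\varrho=\lambda e^{-d}$. We call an error *negligible* if, for any prescribed $b$, it is at most $\varrho^b$ once $k$ and $L$ are large enough and then $d$ is large enough.

An *external* point has a given position and price. It is joined to the Poisson points within a given range, at most $r$.

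Let $S'+x$ be a set of external points, of bounded size, with no edges among them. Let $\mathcal P'$ be an independent copy of $\mathcal P$. For $A\subseteq S'+x$ define

$$\Delta(A)=\Phi(\mathcal P+A)-\Phi(\mathcal P),\qquad \Delta'(A)=\Delta(A\cap S')+\mathbf 1\{x\in A\}X_x(\mathcal P').$$

Thus $\Delta'$ describes the system in which $x$ is attached to its own copy of the process. A *short path* is a path from $x$ to $S'$, with steps of length at most $r$, whose interior consists of between $1$ and $2k$ points of $\mathcal P+\mathcal P'$. Let $\mathcal N$ be the event that there is none.

**Lemma 3 (decoupling).** *For every $1$-Lipschitz function $\varphi$, the quantity $\mathbb E[(\varphi(\Delta)-\varphi(\Delta'))\mathbf 1_{\mathcal N}]$ is negligible, uniformly in the external points.*

The proof is in Appendix C.

### B. Generating the diagrams

Let $o$ be an external point of price $\theta$, joined only to points with $\xi\le\tau$. Let $F^\circ_\tau$ be the tail of its cavity field $X_o^\tau$, so that $F=\bar\mu F^\circ_{2\theta}$.

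We switch on the edges of $o$ in order of length, as in Kirkwood's charging process [14]. For a Lipschitz function $\psi$ with $|\psi|\le1$, the Mecke formula gives

$$\mathbb E\psi(X_o^\tau)-\psi(\theta)=\lambda\int_{\xi_{oa}\le\tau}\mathbb E\big[\psi(X_o)|_{\text{with }oa}-\psi(X_o)|_{\text{without }oa}\big]\,\nu(da).\tag{9}$$

On the right, $a$ is external and the other edges of $o$ are those shorter than $oa$.

Call a *term* an expression

$$\lambda^{|S|-1}\int_{\xi_{oa}\le\tau}w\ \mathbb E\psi(X_o)\prod_{v\in S\setminus o}\nu(dx_v)$$

with the following structure.

- The set $S\ni o,a$ consists of external points, some pairs of which are joined.
- It is partitioned into blocks, each attached to its own independent copy of $\mathcal P$. The field $X_o$ is computed in the whole resulting graph.
- The bounded weight $w$ depends only on the positions. It vanishes unless the pairs of $S$ within distance $r$ form a biconnected graph.

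The right side of (9) is a sum of two terms. In any term, $X_o$ is a Lipschitz function of the variables $\Delta$ of the blocks, as one sees by minimizing last over the matchings inside $S$.

Suppose that a block has the form $S'+x$ with $S'\ne\emptyset$. By Lemma 3, we may detach $x$ into a new block if we add the correction $\mathbb E[(\varphi(\Delta)-\varphi(\Delta'))\mathbf 1_{\mathcal N^c}]$. The remaining error is negligible times $1+\mathrm{Lip}\,\psi$. Inclusion–exclusion gives

$$\mathbf 1_{\mathcal N^c}=\sum_{U\subseteq\mathcal P+\mathcal P'}w(U),\qquad w(U)=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\mathbf 1\{U'\text{ carries a short path}\}.$$

Here $w(U)=0$ unless $U$ is a non-empty union of interiors of short paths. Call such a set admissible. Adding an admissible set to $S$ preserves biconnectedness.

Keep only the sets with $|U|\le L$. This is exact if at most $L$ points lie on short paths. Otherwise every admissible set of size at most $L$ extends, one path at a time, to an admissible set of size in $(L,L+2k]$. The truncation error is thus at most $C$ times the number of admissible sets of the latter sizes. By the Mecke formula and Lemma 1, it contributes at most $d^C\lambda^L\alpha_L^{d/2}$ to the term, which is negligible.

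In the retained part, the Mecke formula makes the points of $U$ external. Each joins the block of the copy it came from and keeps its edges to that block. The correction is therefore a finite sum of terms with larger $S$. Those with $|S|>L$ are negligible by Lemma 1, and we discard them.

Each step either increases the number of blocks or enlarges $S$. After boundedly many steps, all blocks are singletons. In such a final term, every $v\ne o$ behaves as a vertex with an independent price of tail $F$. Moreover $X_o=\min(X_o^{\xi_{oa}},Y)$, where $Y$ is computed on the finite graph $S$ and is independent of $X_o^{\xi_{oa}}$.

Let $P(\tau,y)$ be the sum of the final terms with $\mathbb E\psi(X_o)$ replaced by $\mathbb P(Y>y)$. Define $\mathrm{err}_\tau$ by

$$F^\circ_\tau(y)=1+\int_{-q}^\tau F^\circ_{\tau'}(y)\,P(d\tau',y)+\mathrm{err}_\tau(y).\tag{10}$$

Taking for $\psi$ a ramp of width $\delta$ shows that the averages of $\mathrm{err}_\tau$ over intervals of length $\delta$ are at most $\delta^{-1}$ times a negligible quantity. Its total variation in $y$ is at most $d^C$. Choosing $\delta$ to be a large power of $\varrho$, we find that $\|\mathrm{err}_\tau\|_1$ is negligible, uniformly in $\tau$.

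The function $P$ is continuous in $\tau$. Its two-vertex part is decreasing in $\tau$, and the rest has variation at most $d^C\alpha_2^{d/2}$. Hence $e^{P(\tau,y)-P(\tau',y)}\le2$ for $\tau'\le\tau$. Also, $|P(d\tau,y)|$ is bounded by a measure independent of $y$, of mass at most $d^C$. Solving the linear equation (10) gives

$$F^\circ_{2\theta}=\exp\sum_{j=1}^{L-1}\lambda^jP_j[F]+\text{an error negligible in }L^1.\tag{11}$$

Here $P_j$ collects the final terms with $j+1$ vertices. It is a polynomial in the law $F$ whose coefficients depend on neither $\lambda$ nor $\mu$. We have $P_1\le0$, and $|P_j|\le d^C\alpha_j^{d/2}$ for $j\ge2$.

### C. Identifying the coefficients

Fix $d$ and $N$, and expand in powers of $\lambda$. The argument is Mayer's block decomposition [15].

For an edge set $J$, let $f(J)=\mathbb P(Y_{o,J}>y)$, with prices of law $\mu$, and let $\hat f(J)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}f(J')$. For non-empty $J$, this vanishes unless $J$ is connected and contains $o$. Hence

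$$F^\circ_{2\theta}(y)=\sum_{j\ge0}\frac{\lambda^j}{j!}\int\sum_{J\text{ connected on }\{o,1,\dots,j\}}\hat f(J)\,d\nu^j .$$

The inner sum is also an inclusion–exclusion sum over the $j$ vertices. It is therefore bounded by $2^j$, and the series converges.

Decompose $J$ into the biconnected components containing $o$ and the connected pieces hanging from their other vertices. A piece hanging from $v$ acts only by replacing $h_v$ with the cavity field of $v$ in that piece. Summing over the pieces thus replaces $\mu$ by the law with tail $F$. The contributions of different components at $o$ multiply. The exponential formula now gives

$$\ln F^\circ_{2\theta}=\sum_{V\le n}\lambda^{V-1}T_{\mathsf g}[F]+O(\lambda^n)\qquad(\lambda\to0).$$

Choose the cutoffs so that the error in (11) is at most $\varrho^b$, with $b\ge n$ and $e^{-b}\le\alpha_n^{1/2}$. Comparing the two expansions, we obtain

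$$\sum_{j<n}\lambda^j\Big(P_j-\sum_{V=j+1}T_{\mathsf g}\Big)[F]=O(\lambda^n)\quad\text{in }L^1.$$

As $\lambda\to0$, the law of $X_z$ tends to $\mu$ in total variation. If the polynomials in parentheses vanish identically below some order $j$, then the one of order $j$ vanishes at every allowed $\mu$. In particular it vanishes at $(1-u)\mu_0+u\,\mathrm{Unif}(I)$ for all $u\in[m,1]$. Being a polynomial in $u$, it also vanishes at $u=0$, and so on all laws.

By induction, $P_j=\sum_{V=j+1}T_{\mathsf g}$ for $j<n$. The remaining $P_j$ are at most $d^C\alpha_n^{d/2}$. This proves the Proposition. ∎

### D. Proof of Theorem 1

Take $\mu_0=\delta_\theta$. Choose $n\ge K$ and $M$ so that $\alpha_n\le\alpha_K^2$ and $m\le\alpha_K^d$. Write $\epsilon$ for any bound of the form $d^C\alpha_K^{d/2}$.

Put $G=-\sum_{V\le n}\lambda^{V-1}T_{\mathsf g}[F]$. The functions in (8) are bounded, so $\|F-e^{-G}\|_2\le\epsilon$. Now $G$ solves the equation of Lemma 2 with

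$$W=\lambda\mathsf R(F-e^{-G})-\sum_{3\le V\le n}\lambda^{V-1}T_{\mathsf g}[F].$$

By (5), this differs from the source corresponding to $F_{K,\lambda}$ by at most $\epsilon+d^C\alpha_2^{d/2}\|F-F_{K,\lambda}\|_2$ in $L^2$. Lemma 2 then gives

$$\|F-F_{K,\lambda}\|_2\le\epsilon.\tag{12}$$

Since $\partial_\lambda\mathbb E\Phi(\mathcal P)=N\langle X\rangle_F$, equations (7) and (12) yield, at $\lambda=1$,

$$\big|N^{-1}\mathbb E\Phi(\mathcal P)-\mathcal S_K[F_K]\big|\le\epsilon .$$

It remains to pass to perfect matchings. Couple $\mathcal P$ with a sample of exactly $N$ points so that the two differ, on average, in $o(N)$ points. Each of these changes $\Phi$ by at most $\ell$. Any perfect matching weighs at least $\Phi$, with either boundary condition. This gives the lower bound on $\mathcal S$.

For the upper bound, start from the optimal partial matching. Its expected fraction of unmatched points is at most

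$$m+F(\theta^-)\le m+\int_{\theta-1}^\theta F\le\epsilon,$$

by (12) and the last statement of Lemma 2. Remove the $o(N)$ edges that cross the boundary of the cube or meet a point outside the sample.

Among any $j\ge2$ points of the cube, two are within distance $C(N/j)^{1/d}$, by the pigeonhole principle. Greedily matching $uN$ leftover points therefore adds weight at most $CqNu^{1-1/q}$. Removing their prices adds at most $\ell uN$. Since $\epsilon^{-1/q}$ is bounded, Jensen's inequality shows that both corrections are at most $\epsilon N$ on average. ∎

## V. One-loop and two-loop contributions

Let $F=F_2$ be the mean field profile and $\mathcal S_{\rm mf}=\mathcal S_2[F]$. In this section all diagrams are evaluated at $F$. Let $\mathsf H$ be the operator with kernel $\sqrt{F(x)}\,R'(x+y)\sqrt{F(y)}$, which is $\mathsf H(0,0)$ of [8] in our units. Define

$$f=\sqrt F\,T_\triangle,\qquad \mathcal E_{\triangle\triangle}=\tfrac12\big\langle f,(1+\mathsf H)^{-1}f\big\rangle .$$

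This term describes two triangles interacting through the mean field.

**Theorem 2.** *As $d\to\infty$,*

$$\mathcal S=\mathcal S_{\rm mf}+\mathcal E_\triangle+\mathcal E_\square+\mathcal E_\diamond+\mathcal E_{\triangle\triangle}+O(d^C2^{-d/2}),$$

*where $\diamond$ is the diamond. With $A=(2\pi d)^{-1/2}(3/4)^{(d-3)/2}$, $\gamma_1=\Gamma(7/3)$ and $\gamma_2=\Gamma(8/3)$,*

$$\mathcal E_\triangle\sim-\frac9{32}\gamma_1^3A,\qquad \mathcal E_\square\sim\frac{9\sqrt6\,\pi^{3/2}}{512\sqrt d}\Big(\frac{16}{27}\Big)^{d/2},$$

$$\mathcal E_\diamond\sim-\frac{9477}{8000}\gamma_1^2\gamma_2^2A^2,\qquad \mathcal E_{\triangle\triangle}\sim\frac{81}{128}\gamma_1^4\Big(\gamma_2-\frac{\gamma_1^2}2\Big)A^2 .$$

*The same statements hold if every term is computed with the Mézard–Parisi solution without cutoff.*

*Proof.* Apply Theorem 1 with $K=4$. Multiply all diagrams with $V\ge3$ by $u\in[0,1]$, and let $F^u$ be the resulting saddle point. As in (7),

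$$\mathcal S_4[F_4]-\mathcal S_{\rm mf}=\int_0^1\sum_{V=3,4}\mathcal E_{\mathsf g}[F^u]\,du.$$

By Lemma 2, the shift $\delta G$ of the saddle point is uniformly $O(d^C(3/4)^{d/2})$. Linearizing (6) and using (5) gives

$$(1+\mathsf H)\sqrt F\,\delta G=-uf+O\big(d^C(16/27)^{d/2}\big)\quad\text{in }L^2 .$$

By Appendix B, $\mathsf H$ is within $o(1)$ of a rank-one orthogonal projector, so $(1+\mathsf H)^{-1}$ is bounded. It follows that

$$\mathcal E_\triangle[F^u]=\mathcal E_\triangle+2u\,\mathcal E_{\triangle\triangle}+O\big(d^C(4/9)^{d/2}\big).$$

The four-vertex diagrams change only by $O(d^C(4/9)^{d/2})$. The complete graph on four vertices and the remainder in Theorem 1 are $O(d^C2^{-d/2})$. Integrating over $u$ proves the expansion. The amplitudes and the removal of the cutoff are treated in Appendix D. ∎

The two-loop terms add up to $-(2.79\ldots+o(1))A^2$. This is larger in size than the pentagon and every longer polygon. Any fixed finite sum of polygons that includes the triangle and the square, evaluated at mean field, therefore overestimates $\mathcal S$ by this amount asymptotically. The polygonal estimates in Table I of [8] also lie above the simulated values, for $2\le d\le6$, although our result does not cover those dimensions.

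## VI. Conclusions and perspectives

The Mayer series of [8], with every diagram given by the cavity formula (3), is an asymptotic expansion of the Euclidean matching cost to all exponential orders in $d$. Long loops contribute nothing beyond it on that scale. The one-loop approximation gives the first two corrections, and two-loop diagrams are needed for the third.

The limit $d\to\infty$ is taken at fixed $K$. We have not shown that the series converges in a fixed dimension, nor controlled the infinite sum of polygons. We have also not addressed the finite-size corrections discussed in [8].

The matching structure enters mainly through the recursion (2) and the sum rule of Appendix C. This suggests trying the method on other problems whose excitations are single paths.

## Appendix A: Size of the diagrams

By the Wishart formula [16], the Gram matrix of $n=V-1$ vectors, each distributed according to $\nu$, has density

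$$\frac{\Gamma(d/2+1)^n}{\Gamma_n(d/2)}\,D^{(d-V)/2},\tag{13}$$

where $D$ is its determinant and $\Gamma_n$ is the multivariate gamma function. The prefactor is at most $d^C$. Rescaling by $r$ costs a factor at most $d^{4n}$ and leaves a bounded domain of integration. This proves the volume bound.

The determinant $D$ can be computed from the edge vectors of any spanning tree. By Hadamard's inequality, $D\le1$, and $D$ does not exceed the determinant of any connected subgraph.

For a closed polygon with sides $e_1,\dots,e_l$, all principal minors of order $l-1$ of the Gram matrix of the sides equal $D$. The arithmetic–geometric mean inequality for its eigenvalues gives

$$lD\le\Big(\frac{\sum_i\|e_i\|^2}{l-1}\Big)^{l-1},$$

with equality in the symmetric configuration. This yields $\omega_l$, which is decreasing in $l$ and satisfies $\omega_l\le e/l$.

Now add a path of $l\ge2$ edges between two vertices at squared distance $s$, in a graph of determinant $D'$. The components of the new edges orthogonal to the old configuration form a closed polygon whose squared sides sum to at most $l-s/l$. Hence

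$$D\le D'\,\omega_l\,(1-s/l^2)^{l-1}.\tag{14}$$

Hadamard's inequality, for a spanning tree through the two endpoints, gives $s\ge D'$. Therefore

$$\frac1D-\frac1{D'}\ge\frac1{\omega_l}\Big(1+\frac{l-1}{l^2}\Big)-1\ge\frac{l-1}4 .$$

The last inequality is checked directly for $l\le4$ and follows from $\omega_l\le e/l$ for $l\ge5$. An ear decomposition starting from one edge now gives $1/D\ge(V+2)/4$.

For the diamond, (14) gives $D\le\max_{s\le1}s(1-s/4)^2=9/16$, attained by two orthogonal equilateral triangles. For the complete bipartite graph $K_{2,3}$ it gives $D\le\max_s s(1-s/4)^3=27/64$. For the complete graph on four vertices, concavity of $\ln D$ and symmetry show that the regular tetrahedron is optimal, with $D=1/2$. Finally, a biconnected graph with $V\ge5$ contains either a cycle of length at least $5$ or $K_{2,3}$.

## Appendix B: Stability of the mean field equation

Splitting at $z=-20\theta$, we find that for $z\le2\theta$

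$$|R'(z)-e^z|\le\kappa e^z+d^{-20},\qquad\kappa=O(d^{-1}\ln^2d).\tag{15}$$

Existence in Lemma 2 follows from Schauder's theorem, applied to the compact map $H\mapsto\lambda\mathsf Re^{-H-W}$ on the continuous functions with $0\le H\le d^C$.

For a solution, put $F=e^{-G}\le2$ and $a=\lambda\int e^yF$. By (15),

$$\tfrac12ae^x-1\le G(x)\le2ae^x+1.$$

With $B=\min(e^\theta,1/a)$, it follows that $\int e^{2y}F\le CB^2$ and $\int e^yF\ge cB$. Thus $c\lambda B^2\le aB\le1$, and

$$\lambda\int e^{2y}F\le C.\tag{16}$$

For $\lambda=1$ we also get $a\ge c$, which proves the stated decay.

For two solutions, write $e^{-G}-e^{-\tilde G}=-F_*(G-\tilde G)$, where $F_*\ge0$ lies between the two functions and so obeys (16). The difference $\delta=(G-W)-(\tilde G-\tilde W)$ satisfies

$$\delta=-\lambda\mathsf R(F_*\delta)+\beta,\qquad\|\beta\|_\infty\le d^C\|W-\tilde W\|_2 .$$

Put $a_1=\lambda\int e^yF_*\delta$, $a_2=\lambda\int e^yF_*|\delta|$ and $b=\|\beta\|_\infty+Cd^{-19}\|\delta\|_\infty$. By (15),

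$$|\delta(x)+a_1e^x|\le\kappa a_2e^x+b .$$

Integrate against $\lambda e^xF_*$ and use (16). This gives

$$\Big(1+\lambda\int e^{2y}F_*\Big)|a_1|\le C\kappa a_2+Cb,\qquad a_2\le C|a_1|+C\kappa a_2+Cb.$$

Hence $|a_1|+a_2\le Cb$ and $\|\delta\|_\infty\le Cd^2b$. Absorbing the term in $\|\delta\|_\infty$ proves the estimate, and with it uniqueness.

For $\lambda=1$ and $W=0$, (15) gives $G=(1+o(1))ae^x+o(1)$ and then $a=(1+o(1))/a$. So $F_2\to\exp(-e^x)$, with the domination given by Lemma 2. In particular $\mathbb E_{F_2}e^{tX}\to\Gamma(1+t)$ for $t>0$, and $\mathsf H$ converges in norm to the projector on the unit vector $e^x\exp(-e^x/2)$.

## Appendix C: Decoupling

Write $D_Af(\eta)=f(\eta+A)-f(\eta)$. Note that $D_zX_x=D_xX_z$ and $|D_zX_x|\le\ell$.

**Lemma 4 (sum rule).** *Let $\eta$ be any fixed finite configuration and $\mathcal Q$ a Poisson process of intensity $\lambda'\nu$. Then*

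$$\int\mathbb E\,|D_zX_x(\eta+\mathcal Q)|\,\nu(dz)\le\frac{\ell}{m\lambda'} .$$

*Proof.* If $h_z=\min I$, it is optimal to leave $z$ unmatched, so $D_zX_x=0$. For any price, $|D_zX_x|$ is therefore at most $\int_I|\partial_{h_z}X_x|\,dh_z$.

Where the two optimal costs defining $X_x$ are differentiable in $h_z$, the derivative is $\pm1$ if adding $x$ changes whether $z$ is matched, and $0$ otherwise. Optimal matchings with and without $x$ can be chosen to differ by one alternating path starting at $x$. So at most one point of any configuration has nonzero derivative. Apply the Mecke formula, and use that the price law dominates $m/\ell$ times Lebesgue measure on $I$. ∎

If $z$ is not adjacent to $x$, the recursion (2) gives

$$|D_zX_x(\eta)|\le\max_{u\sim x}|D_zX_u(\eta-u)|.\tag{17}$$

Iterating it follows self-avoiding paths, as in Godsil's path tree [17]. We use it in the manner of a Simon–Lieb inequality [18].

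Let $\delta_k$ be the supremum of the $k$-fold $\nu$-convolution of the indicator of the ball of radius $r$. For even $k$ this function is positive definite. Its supremum is thus its value at $0$, which is the volume of the $k$-gon. By Lemma 1, $\delta_k\le d^C(4/k)^{d/2}$.

**Lemma 5.** *Let $A,B$ be disjoint external sets of bounded size. Let $\mathcal N(A,B)$ be the event that the graph has no path from $A$ to $B$ whose interior consists of at most $k$ points of $\mathcal P$, direct edges included. Then*

$$\mathbb E\big[|D_AD_B\Phi(\mathcal P)|\,;\mathcal N(A,B)\big]\le\varepsilon:=d^C\lambda^{k-1}\delta_k/m,$$

*and $\varepsilon$ is negligible.*

*Proof.* By telescoping, it suffices to bound $D_zX_x(\mathcal P+A'+B')$ for $x\in A$, $z\in B$, $A'\subseteq A\setminus x$ and $B'\subseteq B\setminus z$.

Iterate (17), stopping when the path first makes $k$ consecutive visits to $\mathcal P$. It may pass through $A'$, but on $\mathcal N(A,B)$ it is never adjacent to $B$. Its length is bounded. Replace the maximum by a sum over paths and apply the Mecke formula.

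The path has been deleted from the configuration, so the remaining factor depends on its Poisson points only through the last one, $u$. The last $k$ points therefore contribute at most

$$\lambda^k\delta_k\int\mathbb E|D_uX_z|\,\nu(du)\le\lambda^{k-1}\delta_k\,\ell/m,$$

by Lemma 4. Each earlier Poisson point contributes at most $d^4$. ∎

*Proof of Lemma 3.* By Lemma 5, on $\mathcal N$ we may replace $\Delta(A)$ by $\Delta(A\cap S')+\mathbf 1\{x\in A\}X_x(\mathcal P)$, at a cost $C\varepsilon$. Write $\mathbf U=(\Delta(A))_{A\subseteq S'}$. We must then compare $\varphi(\mathbf U(\mathcal P),X_x(\mathcal P))$ with $\varphi(\mathbf U(\mathcal P),X_x(\mathcal P'))$. Mollify $\varphi$ at scale $\delta$. This costs $C\delta$ and makes its second derivatives at most $C/\delta$.

We use a variant of the Poisson covariance interpolation [13] that keeps $\mathcal P+\mathcal P'$ fixed in law. Take independent Poisson processes $\mathcal Q_0,\mathcal Q_{12}$ of intensity $\lambda t\nu$ and $\mathcal Q_1,\mathcal Q_2$ of intensity $\lambda(1-t)\nu$. Put $\mathcal P_i=\mathcal Q_{12}+\mathcal Q_i$ for $i=1,2$, and evaluate $\mathcal N$ on the union of all four processes.

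Then $\mathbb E[\varphi(\mathbf U(\mathcal P_1),X_x(\mathcal P_2))\mathbf 1_{\mathcal N}]$ interpolates between the two expectations as $t$ goes from $1$ to $0$. Its derivative is an integrated mixed second difference of $\varphi$, bounded by $C\delta^{-1}\Gamma(t)$, where

$$\Gamma(t)=\int\mathbb E\big[|D_z\mathbf U(\mathcal P_1)|\,|D_zX_x(\mathcal P_2)|\,\mathbf 1_{\mathcal N}\big]\,\nu(dz)$$

and $\mathcal N$ is evaluated with $z$ added. Lemma 4 gives $\Gamma(t)\le d^C/(m\lambda)$ for all $t$.

Now let $1-t\ge\sigma$. Iterate (17) $k$ times in $D_zX_x(\mathcal P_2)$ and apply the Mecke formula to the resulting path $\gamma$. Let $\gamma'\subseteq\gamma$ be its points that came from $\mathcal Q_{12}$. These remain in the first factor.

Suppose first that the path reaches $z$ after fewer than $k$ points. Use

$$|D_z\mathbf U(\mathcal P_1+\gamma')|\le|D_{\gamma'+z}\mathbf U(\mathcal P_1)|+|D_{\gamma'}\mathbf U(\mathcal P_1)|.$$

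The event $\mathcal N$ implies $\mathcal N(\gamma+z,S')$. By Lemma 5, these paths contribute at most $d^C\varepsilon$.

For a path with $k$ points, ending at $u$, the second factor becomes $|D_zX_u(\mathcal P_2)|$. On $\mathcal N$, the first factor satisfies

$$|D_z\mathbf U(\mathcal P_1+\gamma')|\le|D_z\mathbf U(\mathcal P_1)|+Z(\mathcal P_1)+Z(\mathcal P_1+z),\tag{18}$$

where $Z=|D_{\gamma'}\mathbf U|\,\mathbf 1_{\mathcal N(\gamma,S')}$. Lemma 5 gives $\mathbb EZ(\mathcal P_1)\le C\varepsilon$, and hence $\mathbb EZ(\mathcal P_1)^2\le d^C\varepsilon$.

Drop $\mathbf 1_{\mathcal N}$ and condition on $\mathcal Q_{12}$. The two factors are then independent. The function

$$\phi(z,u)=\mathbb E\big[|D_zX_u(\mathcal P_2)|\ \big|\ \mathcal Q_{12}\big]$$

is symmetric and bounded by $\ell$. By Lemma 4, its integral in either variable is at most $\chi=\ell/(m\lambda\sigma)$, for every value of $\mathcal Q_{12}$. We treat the three terms of (18) in turn.

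1. The first term does not depend on $\gamma$. Integrating over $\gamma$ gives at most $\lambda^k\delta_k\chi$. Integrating over $z$, by Lemma 4, gives a further factor $C\chi$.
2. The second term does not depend on $z$. It contributes at most $d^C\chi\varepsilon$.
3. For the third term, the Mecke formula for $\mathcal Q_1$ and the Cauchy–Schwarz inequality give
$$\int\mathbb E[Z(\mathcal P_1+z)\phi(z,u)]\,\nu(dz)=\frac{\mathbb E\big[Z(\mathcal P_1)\sum_{z\in\mathcal Q_1}\phi(z,u)\big]}{\lambda(1-t)}\le\frac{d^C\chi\sqrt\varepsilon}{\lambda\sigma}.$$
Here we used that the sum has second moment at most $\chi^2+\ell\chi$. Integration over $\gamma$ adds a factor $d^C$.

The total error is therefore at most

$$C\varepsilon+C\delta+\frac{d^C}{\delta}\left[\frac{\sigma}{m\lambda}+\frac{\sqrt\varepsilon}{(m\lambda\sigma)^2}\right].$$

We have $m\lambda\ge\varrho^M$. Choose $\delta$, and then $\sigma$, to be large powers of $\varrho$, and then choose $k$ large. The error is negligible. ∎

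## Appendix D: Amplitudes and removal of the cutoff

*Densities of the edge weights.* By (13), the squared sides of a triangle have density asymptotic to $(d/2)^{5/2}D^{(d-3)/2}/(2\sqrt\pi)$, where

$$4D=2\sum_{i<j}s_is_j-\sum_i s_i^2.$$

For $|\xi_e|\le C\ln d$ we have $s_e=1+2\xi_e/d+o(1/d)$. The density of the weights is therefore, uniformly in this range,

$$\rho_\triangle\sim A\,e^{\frac23\sum\xi_e}.$$

The two triangles of a diamond are independent given its chord, of weight $\xi_0$. Hence

$$\rho_\diamond=\frac{\rho_\triangle\rho_\triangle}{R'(\xi_0)}\sim A^2e^{\frac13\xi_0+\frac23\sum_{e\ne0}\xi_e}.$$

For the square, integrate the exact expression for $\rho_\diamond$ over the squared length $s$ of the chord. The function $\ln[s(1-s/4)^2]$ is maximal at $s=4/3$, with second derivative $-27/32$. Laplace's method gives

$$\rho_\square\sim\frac{27\sqrt6}{64\sqrt{\pi d}}\Big(\frac{16}{27}\Big)^{d/2}e^{\frac34\sum\xi_e}.$$

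In each case let $t_e>0$ be the coefficient of $\xi_e$. Concavity of $\ln D$ gives $\ln D\le\ln\omega+\sum_et_e(s_e-1)$. The region where some $\xi_e<-C\ln d$ is thus suppressed by an arbitrarily large power of $d$ when $C$ is large, and may be ignored.

*Integrals.* Put $a_{uv}=h_u+h_v-\xi_{uv}$. The alternating sum in (3) vanishes unless all $a_e>0$. After this change of variables, each vertex contributes a factor tending to $\Gamma(1+\sum_{e\ni v}t_e)$, by Appendix B.

For the triangle the alternating sum is $-\min_ea_e$, as in [7, 8]. Its integral against $\prod e^{-ta_e}$ is $-1/(3t^4)$, with $t=2/3$.

For the square, number the sides cyclically. The alternating sum is $\int_0^\infty b_{13}(u)\,b_{24}(u)\,du$, where

$$b_{ij}(u)=\mathbf 1\{a_i+a_j\le u\}-\mathbf 1\{a_i\le u\}-\mathbf 1\{a_j\le u\}+1.$$

Integrating $b_{ij}$ against $e^{-t(a_i+a_j)}$ gives $t^{-2}e^{-tu}(1-tu)$. The result for the square is $1/(4t^5)$, with $t=3/4$.

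For the diamond, the chord supplies the extra factor $-\mathbf 1\{a_0>u\}$. The result is

$$-3\Big(\frac32\Big)^4\int_0^\infty e^{-5u/3}\Big(1-\frac{2u}3\Big)^2du=-\frac{243}{16}\cdot\frac{39}{125}.$$

The symmetry factors $1/6$, $1/8$ and $1/4$ now give the first three amplitudes.

With the limiting density, the triangle functional is $-\frac9{32}A\,(\mathbb E_Fe^{4X/3})^3$. Its derivative gives

$$f/A\to-\tfrac98\gamma_1^2\,e^{4y/3}\exp(-e^y/2)\quad\text{in }L^2.$$

The convergence holds because the absolute value of the integrand of $T_\triangle(y)$, integrated against the limiting density, is $O(Ae^{4y/3})$. Finally, $(1+\mathsf H)^{-1}$ tends to the identity minus half the projector of Appendix B. This gives the fourth amplitude.

*The cutoff.* Let $F_\infty=e^{-G_\infty}$ solve $G_\infty(x)=\mathbb E R(x+X)$ on the whole line, where $X$ has tail $F_\infty$ [5]. Let $x_0$ be the median of $X$. Then $G_\infty(x)\ge\frac12R(x+x_0)$.

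We claim that $x_0\ge-C$. The variable $R(X+x_0)$ has mean $\ln2$ and tail at most $e^{-z/2}$. Hence $\mathbb E[R(X+x_0);X+x_0\le C]\ge\frac12$, and log-concavity of $R$ gives $G_\infty(x_0+v)\ge cR(v)$ for $v\ge0$. So $X-x_0$ is tight from above, uniformly in $d$. If $x_0\to-\infty$, then $R(X+x_0)\to0$ in probability. This is impossible, since these variables are uniformly integrable with mean $\ln2$.

Thus $F_\infty(x)\le\exp(-\frac12R(x-C))$. The integral of $F_\infty$ over $x\ge\theta$, against any fixed power of $R(x)$, is therefore $O(e^{-cd^2})$. The restriction of $G_\infty$ to $I$ solves the equation of Lemma 2 with a source of that size, so $\|F_\infty-F_2\|_\infty=O(e^{-cd^2})$. A field below $\min I$ can only arise from a neighboring field above $\theta$, so the same bound covers the left tail. Each term of Theorem 2 consequently changes by $O(e^{-cd^2})$ when the cutoff is removed.
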